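\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\Uone}{\operatorname{U}(1)}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Unitary Subalgebras and Conformal Subnets: A Short Proof]{A Short Proof of the Classification of Unitary Vertex Subalgebras and Conformal Subnets for Rank-One Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpi, Gaudio and Hillier determined all unitary subalgebras of the even rank-one lattice vertex operator algebras, and hence all conformal subnets of the associated nets. We give a short proof of their theorem. It rests on averaging over a compact group, polynomial interpolation in the lattice charge, and the classical Virasoro character formula at $c=1$.
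\end{abstract}

\maketitle

\section{Introduction}

A chiral conformal field theory can be described algebraically, by a vertex operator algebra (VOA), or analytically, by a conformal net of von Neumann algebras on the circle. Carpi, Kawahigashi, Longo and Weiner \cite{CKLW} linked the two descriptions for the class of strongly local unitary VOAs. Under their construction the unitary subalgebras of a VOA match the conformal subnets of its net, so the problem of listing the subtheories of such a model needs to be solved only once.

At central charge $c=1$ the basic models are the VOAs $V_{L_{2N}}$ of the lattices $L_{2N}=\sqrt{2N}\,\Z$, whose nets go back to \cite{BMT}. For $N=1$ every nontrivial subtheory consists of the fixed points of a closed subgroup of $\SO$, see \cite{Carpi,Rehren} and \cite[Theorem 8.13]{CKLW}. This also settles the case in which $N$ is a perfect square. Carpi, Gaudio and Hillier \cite{CGH} solved the problem for all $N$. If $N$ is not a square, the nontrivial unitary subalgebras are the Virasoro subalgebra $L(1,0)$, the fixed points of the closed subgroups of $D_\infty=\T\rtimes\Z_2$ and, for $N=2$ only, a circle of copies of $L(\frac12,0)$.

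The proof in \cite{CGH} combines explicit calculations in conformal weights two and four with three substantial earlier results. The first is the Galois correspondence of Dong and Mason \cite{DM}, which builds on the duality theorem of \cite{DLM} and on \cite{HMT}. The second is the work of Dong and Griess \cite[Lemma 2.6, Theorem 2.7]{DG} on the generators of the even Heisenberg algebra $M(1)^+$, which involves Clebsch--Gordan coefficients. The third is the uniqueness of the unitary VOA with $c=\frac12$, see \cite{DL15}. More recently, Carpi, Gaudio and Giorgetti \cite{CGG} obtained a Galois correspondence for reductive groups and a classification result for simple vertex subalgebras of $V_{L_{2N}}$. These are part of their study of VOAs with $c=1$, for which see also \cite{GR}. That work has a much wider scope than ours, and it relies on vertex tensor categories and algebraic groups.

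Here we prove the full theorem of \cite{CGH} without any of these results and without a calculation in weight four. Let $W$ be a unitary subalgebra. The proof consists of three short arguments.
\begin{itemize}
\item Suppose that $W$ contains the fixed points of a compact group $G$. The functions on $G$ that average every vector into $W$ are stable under multiplication by matrix coefficients of vectors in $W$. This gives the part of the Galois correspondence that we need (Theorem \ref{theo:galois}).
\item Suppose that $N$ is not a square and that $W$ contains $L(1,0)$ and a vector outside the Heisenberg algebra $M(1)$. Then $W$ has primary vectors of infinitely many charges. Up to a scalar factor, the neutral parts of suitable products of these are polynomial in the charges, and interpolation yields a whole monomial basis of $M(1)^+$ at once (Theorem \ref{theo:even}).
\item For $N=2$, a sign change that exchanges two Virasoro vectors shows that the exceptional subalgebras cannot be enlarged without adding the conformal vector (Theorem \ref{theo:two}).
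\end{itemize}
Besides the basic identities of unitary VOAs and the construction of the models, we use only the Stone--Weierstrass theorem and the character formula for the Virasoro modules $L(1,h)$. The passage to nets is through \cite{CKLW}, exactly as in \cite{CGH}.

Several ideas are borrowed. The overall route, from $L(1,0)$ to $M(1)^+$ to a group, is that of \cite{CGH}. The use of the Stone--Weierstrass theorem on a coset space comes from \cite{DM}. Subalgebras of $M(1)$ were studied through the embedding $M(1)\subset V_{L_2}$ in \cite{Carpi,DG}, and the induction that produces higher charges appears in the proof of \cite[Theorem 2.9]{DG}. As far as we know, the three arguments listed above are otherwise new.

Section \ref{sec:prelim} fixes the notation and collects the standard facts. Section \ref{sec:voa} contains the proof, and Section \ref{sec:nets} records the consequence for conformal nets.

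\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary vertex operator algebras}

Our references are \cite{Kac,LL} and \cite[Sections 4, 5]{CKLW}. Let $V=\bigoplus_{n\geq0}V_n$ be a simple unitary VOA, so that $V_0=\C\Omega$ and $\dim V_n<\infty$. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and call the operators $a_{(n)}$ \emph{modes}. The conformal vector is $\nu$, and $L_n=\nu_{(n+1)}$. The scalar product $(\cdot|\cdot)$ is linear in the second variable. The PCT operator $\theta$ is an antiunitary involutive automorphism that commutes with all unitary automorphisms. Invariance of the scalar product means that, coefficient by coefficient,
\begin{equation}\label{eq:adjoint}
(Y(a,z)b\,|\,c)=\big(b\,\big|\,Y(e^{zL_1}(-z^{-2})^{L_0}\theta a,z^{-1})c\big).
\end{equation}
Thus, for homogeneous $a$, the adjoint $a_{(n)}^*$ is a finite linear combination of modes of the vectors $L_1^j\theta a$.

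We use skew-symmetry, $Y(a,z)b=e^{zL_{-1}}Y(b,-z)a$, and weak associativity in the following form \cite[Proposition 4.5.7]{LL}. If $l,m\geq0$ are such that $a_{(r)}x=0$ for $r\geq l$ and $b_{(r)}x=0$ for $r>m+q$, then
\begin{equation}\label{eq:assoc}
a_{(p)}b_{(q)}x=\sum_{i=0}^m\sum_{j=0}^l\binom{p-l}{i}\binom{l}{j}\big(a_{(p-l-i+j)}b\big)_{(q+l+i-j)}x .
\end{equation}
The same $l$ and $m$ serve for all $x$ in a given $V_n$. So \emph{on $V_n$ a product of two modes is a finite sum of modes}.

A \emph{unitary subalgebra} is a vertex subalgebra $W$ that is stable under $\theta$ and $L_1$. It is \emph{nontrivial} if $W\neq\C\Omega$. It is automatically stable under $L_{-1}$ and $L_0=\frac12[L_1,L_{-1}]$. Hence it is graded, $V=W\oplus W^\perp$, and there is an orthogonal projection $e_W$ onto $W$. The fixed points $V^H$ of a group $H$ of unitary automorphisms form a unitary subalgebra that contains $\nu$. The following lemma is part of \cite[Proposition 5.29]{CKLW}.

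\begin{lem}\label{lem:omega}
Let $W$ be a unitary subalgebra, and put $\omega=e_W\nu$ and $L_n^\omega=\omega_{(n+1)}$. Then $\omega\in V_2$, $L_1\omega=0$ and $\theta\omega=\omega$. Moreover $L^\omega_n=L_n$ on $W$ for $n=-1,0,1$.
\end{lem}

\begin{proof}
The projection $e_W$ commutes with $\theta$, $L_0$, $L_{\pm1}$ and the modes of vectors in $W$, because these operators and their adjoints preserve $W$. This gives the first three claims. For $w\in W$, skew-symmetry gives $e_WY(\nu,z)w=e^{zL_{-1}}Y(w,-z)\omega=Y(\omega,z)w$, and the last claim follows.
\end{proof}

\subsection{Rank-one lattice type VOAs}

We recall the models from \cite[Section 5.4]{Kac}, \cite[Section 4]{DL14} and \cite[Section 2]{DG}. Let $[J_m,J_n]=m\delta_{m,-n}$. For $\mu\in\R$, the Fock space $F_\mu$ of \emph{charge} $\mu$ is generated by a unit vector $\Omega_\mu$ with $J_0\Omega_\mu=\mu\Omega_\mu$ and $J_n\Omega_\mu=0$ for $n>0$. For a positive integer $N$,
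\[
V_{L_{2N}}=\bigoplus_{\mu\in\sqrt{2N}\Z}F_\mu
\]
is a simple unitary VOA with $c=1$. Its vacuum is $\Omega=\Omega_0$, and its conformal vector is $\nu=\frac12J_{-1}^2\Omega$. The vector $J=J_{-1}\Omega$ has modes $J_n$ and generates the Heisenberg VOA $M(1)=F_0$, while $\nu$ generates the Virasoro subalgebra $L(1,0)$. The vector $\Omega_\mu$ is primary of weight $\mu^2/2$, and the modes of $\Omega_\mu$ shift the charge by $\mu$. We take the trivial cocycle and put
\[
X(z)=\sum_{n>0}J_{-n}\frac{z^n}{n}.
\]
The usual formula for a product of vertex operators then reads
\begin{multline}\label{eq:product}
Y(\Omega_{\mu_1},z_1)\cdots Y(\Omega_{\mu_k},z_k)\Omega_\kappa\\
=\prod_{i<j}(z_i-z_j)^{\mu_i\mu_j}\prod_iz_i^{\mu_i\kappa}\,
\exp\Big(\sum_i\mu_iX(z_i)\Big)\Omega_{\kappa+\mu_1+\dots+\mu_k}.
\end{multline}
We need it only when the $\mu_i$ all have the same sign, in which case the scalar factor is a Laurent polynomial. With this cocycle, the PCT operator is given by $\theta J=-J$ and $\theta\Omega_\mu=(-1)^{\mu^2/2}\Omega_{-\mu}$.

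For $t\in\T=\R/2\pi\Z$, let $g_t$ act on $F_{m\sqrt{2N}}$ as the scalar $e^{imt}$. Let $\phi$ be the linear automorphism with $\phi J=-J$ and $\phi\Omega_\mu=\Omega_{-\mu}$. These maps generate a compact group $D_\infty=\T\rtimes\Z_2$ of unitary automorphisms. Its fixed points form the subalgebra $M(1)^+$, which is spanned by the vectors $J_{-n_1}\cdots J_{-n_k}\Omega$ with $k$ even. For $N=1$ the weight-one space is $\mathfrak{sl}(2,\C)$. The zero modes of its compact form exponentiate to an action of $\SO$ by unitary automorphisms, with $\T$ as a maximal torus. Comparing charges, we see that $V_{L_2}^\T=M(1)$ and $V_{L_2}^{\Z_k}=V_{L_{2k^2}}$, where $\Z_k\subset\T$ is the subgroup of order $k$.

Write $\ch M$ for the trace of $q^{L_0}$ on $M$, and put $P=\prod_{n>0}(1-q^n)^{-1}$. Then $\ch F_\mu=q^{\mu^2/2}P$. For an integer $h\geq0$, the irreducible Virasoro module with $c=1$ and lowest weight $h$ has character
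\begin{equation}\label{eq:kac}
\ch L(1,h)=\begin{cases}(q^{j^2}-q^{(j+1)^2})P&\text{if } h=j^2,\ j\in\Z_{\geq0},\\ q^hP&\text{if $h$ is not a square.}\end{cases}
\end{equation}
This is a classical formula of Kac, see \cite{KR}. Its two consequences below are well known, cf.\ \cite{Rehren} and \cite[Section 2]{DG}. Put $B_0=F_0$, and $B_\mu=F_\mu\oplus F_{-\mu}$ for $\mu>0$.

\begin{lem}\label{lem:vir}
\begin{itemize}
\item[(i)] $V_{L_2}^{\SO}=L(1,0)$.
\item[(ii)] Suppose that $N$ is not a square. Then every Virasoro submodule of $V_{L_{2N}}$ is the sum of its intersections with the $B_\mu$, and every homogeneous primary vector lies in a single $B_\mu$. For $\mu>0$, the primary vectors of $B_\mu$ are the linear combinations of $\Omega_\mu$ and $\Omega_{-\mu}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) In a finite-dimensional representation of $\SO$, the dimension of the invariants is the multiplicity of the torus weight $0$ minus that of the weight $1$. So $V_{L_2}^{\SO}$ has character $\ch F_0-\ch F_{\sqrt2}=(1-q)P$. This is also the character of its subspace $L(1,0)$.

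(ii) By unitarity, $F_\mu$ is a direct sum of modules $L(1,h)$, with multiplicities determined by its character. Hence \eqref{eq:kac} gives $F_0\cong\bigoplus_{j\geq0}L(1,j^2)$, and $F_{\pm\mu}\cong L(1,Nm^2)$ for $\mu=m\sqrt{2N}\neq0$. Distinct $B_\mu$ therefore have no irreducible constituent in common, and the claims follow.
\end{proof}

\section{The classification in the VOA setting}\label{sec:voa}

We begin with the Galois argument. In the next two statements $V$ is any simple unitary VOA.

\begin{lem}\label{lem:rankone}
Given $a\in V_n$ and $v\in V$, there are finitely many $u^i\in V$ and $m_i\in\Z$ such that
\[
(a|x)\,v=\sum_iu^i_{(m_i)}x\qquad\text{for all }x\in V_n.
\]
\end{lem}

\begin{proof}
The operator $a_{(-1)}^*$ maps $V_n$ to $\C\Omega$, and $a_{(-1)}\Omega=a$. So $a_{(-1)}^*x=(a|x)\Omega$, and therefore $(a|x)v=v_{(-1)}a_{(-1)}^*x$. Now apply \eqref{eq:adjoint} and \eqref{eq:assoc}.
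\end{proof}

\begin{theo}[cf.\ \cite{DM}]\label{theo:galois}
Let $G$ be a compact group of unitary automorphisms of $V$, acting continuously on each $V_n$. Let $W\supseteq V^G$ be a unitary subalgebra, and let $H\subseteq G$ be its pointwise stabilizer. Then $W=V^H$.
\end{theo}

\begin{proof}
For $f\in C(G)$ and $v\in V$ put $\pi(f)v=\int_Gf(g)\,gv\,dg$, where $dg$ is the Haar measure. The integral is taken in a finite-dimensional space. Hence
\[
\F=\{f\in C(G):\ \pi(f)V\subseteq W\}
\]
is a uniformly closed subspace of $C(G)$. It contains $1$, because $V^G\subseteq W$.

For $a\in V_n$ and $w\in W\cap V_n$ put $f_{a,w}(g)=(ga|w)=(a|g^{-1}w)$. Given $v\in V$, take $x=g^{-1}w$ in Lemma \ref{lem:rankone} and apply $g$. This gives $f_{a,w}(g)\,gv=\sum_i(gu^i)_{(m_i)}w$, with $u^i$ and $m_i$ independent of $g$. So for $f\in\F$,
\[
\pi(ff_{a,w})v=\sum_i\big(\pi(f)u^i\big)_{(m_i)}w\in W .
\]
Thus $\F$ is stable under multiplication by each $f_{a,w}$, and it contains the unital algebra generated by these functions. This algebra is closed under conjugation, since $\overline{f_{a,w}}=f_{\theta a,\theta w}$. The $f_{a,w}$ all agree at $g$ and $g'$ exactly when $g^{-1}$ and $g'^{-1}$ agree on $W$, that is, when $Hg=Hg'$. By the Stone--Weierstrass theorem, $\F$ contains $C(H\backslash G)$.

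Now let $v\in V^H\cap W^\perp$. The function $f(g)=(gv|v)$ lies in $C(H\backslash G)$, so
\[
0=(v|\pi(f)v)=\int_G|(v|gv)|^2\,dg .
\]
The integrand is continuous and equals $\|v\|^4$ at the identity, so $v=0$. Since $W\subseteq V^H$, the theorem follows.
\end{proof}

Together with Lemma \ref{lem:vir}(i), this gives the following.

\begin{cor}\label{cor:su2}
Every unitary subalgebra of $V_{L_2}$ that contains $\nu$ is the fixed point subalgebra of its pointwise stabilizer in $\SO$.
\end{cor}

The next theorem is the main step when $N$ is not a square.

\begin{theo}\label{theo:even}
Suppose that $N$ is not a square, and let $W\supsetneq L(1,0)$ be a unitary subalgebra of $V_{L_{2N}}$. Then $W\supseteq M(1)^+$.
\end{theo}

\begin{proof}
\emph{Case 1: $W\subseteq M(1)$.} Then $W$ is also a unitary subalgebra of $V_{L_2}$. By Corollary \ref{cor:su2}, $W=V_{L_2}^H$ for a closed subgroup $H$ with $\T\subseteq H\subsetneq\SO$. As $\mathfrak{so}(3)$ has no two-dimensional subalgebra, $\T$ is the identity component of $H$. So each $h\in H$ normalizes $\T$ and preserves $\C J$, the space of $\T$-fixed vectors of weight one. Since $h\nu=\nu$, we get $hJ=\pm J$. Hence $H$ fixes $M(1)^+$ pointwise.

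\emph{Case 2: $W\not\subseteq M(1)$.} Put $C_\mu=\Omega_\mu+\Omega_{-\mu}$. By Lemma \ref{lem:vir}(ii), $W$ is stable under the projections onto the $B_\mu$, and it meets $\C\Omega_\lambda+\C\Omega_{-\lambda}$ nontrivially for some $\lambda>0$. This intersection is stable under $\theta$, so it contains a nonzero $\theta$-fixed vector. The two coefficients of such a vector have the same modulus. The automorphisms $g_t$ fix $M(1)^+$, so after replacing $W$ by a suitable $g_tW$ we may assume that $C_\lambda\in W$.

For $\mu\in\lambda\Z_{>0}$, formula \eqref{eq:product} shows that the coefficient of $z^{\lambda\mu}$ in $Y(C_\lambda,z)C_\mu$ has component $C_{\lambda+\mu}$ in $B_{\lambda+\mu}$. By induction, $C_\mu\in W$ for all $\mu\in\lambda\Z_{>0}$.

Fix an even $k>0$. For $\mu_1,\dots,\mu_k\in\lambda\Z_{>0}$ and $\mu=\mu_1+\dots+\mu_k$, expand
\[
Y(C_{\mu_1},z_1)\cdots Y(C_{\mu_k},z_k)C_\mu
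\]
into $2^{k+1}$ terms. Only two of them have total charge zero, namely those with charges $\pm(\mu_1,\dots,\mu_k,-\mu)$. By \eqref{eq:product}, the component in $B_0$ is therefore
\[
2\prod_{i<j}(z_i-z_j)^{\mu_i\mu_j}\prod_iz_i^{-\mu_i\mu}\,\cosh\Big(\sum_i\mu_iX(z_i)\Big)\Omega ,
\]
and all coefficients of this series lie in $W$. Let $y\in W^\perp$. The expression
\[
Q=\Big(y\,\Big|\,\cosh\Big(\sum_i\mu_iX(z_i)\Big)\Omega\Big)
\]
is a polynomial in the $\mu_i$ and the $z_i$, because $X(z)$ strictly raises the weight. The factor in front of $\cosh$ above is a nonzero Laurent polynomial, so $Q$ vanishes whenever all $\mu_i$ lie in the infinite set $\lambda\Z_{>0}$. Hence $Q=0$ identically. As $k$ is even, the coefficient of $\mu_1\cdots\mu_k\,z_1^{n_1}\cdots z_k^{n_k}$ in $Q$ is
\[
\frac{(y\,|\,J_{-n_1}\cdots J_{-n_k}\Omega)}{n_1\cdots n_k}.
\]
So $W^\perp$ is orthogonal to $M(1)^+$, which means that $M(1)^+\subseteq W$.
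\end{proof}

It remains to treat the subalgebras that do not contain $\nu$.

\begin{prop}\label{prop:weighttwo}
Let $W$ be a nontrivial unitary subalgebra of $V_{L_{2N}}$ with $\nu\notin W$. Then $N=2$, and $e_W\nu=s\nu+b\Omega_2+\bar b\Omega_{-2}$ with $s\in\R$ and $b\neq0$.
\end{prop}

\begin{proof}
Write $V=V_{L_{2N}}$ and apply Lemma \ref{lem:omega} to $\omega=e_W\nu$. We have $\omega\neq0$, since otherwise $L_0$ would vanish on $W$. As $\nu\notin W$, it follows that $\omega\notin\C\nu$. Also, $L_1\omega=0$ says that $\omega$ is orthogonal to $L_{-1}V_1$.

The space $V_2$ is spanned by $\nu$ and $J_{-2}\Omega=L_{-1}J$, together with the vectors $J_{-1}\Omega_{\pm\sqrt2}=\pm2^{-1/2}L_{-1}\Omega_{\pm\sqrt2}$ if $N=1$, and the vectors $\Omega_{\pm2}$ if $N=2$. So the orthogonal complement of $L_{-1}V_1$ in $V_2$ is $\C\nu$ if $N\neq2$, and it is spanned by $\nu$ and $\Omega_{\pm2}$ if $N=2$. The conditions on the coefficients follow from $\theta\omega=\omega$.
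\end{proof}

For $t\in\T$, let $W_t\subseteq V_{L_4}$ be the vertex subalgebra generated by
\[
\omega_t=\tfrac12\nu+\tfrac14\big(e^{it}\Omega_2+e^{-it}\Omega_{-2}\big)=g_t\omega_0 .
\]
The vectors $\omega_0$ and $\omega_\pi$ are those of \cite{DMZ}.

\begin{theo}\label{theo:two}
Each $W_t$ is a unitary subalgebra isomorphic to $L(\frac12,0)$. Every nontrivial unitary subalgebra $W\subseteq V_{L_4}$ with $\nu\notin W$ is one of the $W_t$.
\end{theo}

\begin{proof}
Consider any vector $\omega=s\nu+x$ with $x=b\Omega_2+\bar b\Omega_{-2}$, $s\in\R$ and $b\neq0$. Put $D=2z^{-2}+z^{-1}L_{-1}$, and write $\sim$ for equality of singular parts. We have $Y(\nu,z)\nu\sim\frac12z^{-4}\Omega+D\nu$. Since $x$ is primary, $Y(\nu,z)x\sim Dx$, and skew-symmetry gives $Y(x,z)\nu\sim Dx$. By \eqref{eq:product} and $X(z)^2\Omega=z^4D\nu+O(z^4)$,
\[
Y(x,z)x\sim2|b|^2z^{-4}\cosh(2X(z))\Omega\sim2|b|^2z^{-4}\Omega+4|b|^2D\nu .
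\]
Adding up,
\begin{equation}\label{eq:ope}
Y(\omega,z)\omega\sim\big(\tfrac12s^2+2|b|^2\big)z^{-4}\Omega+D\big((s^2+4|b|^2)\nu+2sx\big).
\end{equation}
Therefore $L_0^\omega\omega=2\omega$ holds exactly when $s=\frac12$ and $|b|=\frac14$, that is, when $\omega=\omega_t$ for some $t$.

In that case the right side of \eqref{eq:ope} is $\frac14z^{-4}\Omega+D\omega$, so the $L_n^\omega$ satisfy the Virasoro relations with $c=\frac12$. Since $\omega$ is quasi-primary and fixed by $\theta$, we have $[L_1,L_n^\omega]=(1-n)L_{n+1}^\omega$ and, by \eqref{eq:adjoint}, $(L_n^\omega)^*=L_{-n}^\omega$. So $W_t$ is stable under $\theta$ and $L_1$, and it is the unitary vacuum module $L(\frac12,0)$.

Now let $W$ be as in the statement and $\omega=e_W\nu$. Lemma \ref{lem:omega} gives $L_0^\omega\omega=2\omega$. By Proposition \ref{prop:weighttwo} and the calculation above, $\omega=\omega_t$ for some $t$, so $W_t\subseteq W$. Suppose that $W\neq W_t$, and choose a nonzero homogeneous $v\in W\cap W_t^\perp$ of least weight. This space is stable under the $L_n^\omega$, so $L_n^\omega v=0$ for $n>0$.

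The operators $L'_n=L_n-L_n^\omega$ are the modes of $\nu-\omega=g_\pi\omega$, so they too satisfy the Virasoro relations. We use the standard coset argument, cf.\ \cite{FZ}. By Lemma \ref{lem:omega}, $L'_{-1}v=0$, and hence $(n+2)L'_nv=-L'_{-1}L'_{n+1}v$. Since $L'_nv=0$ for large $n$, descending induction gives $L'_nv=0$ for all $n\geq-1$.

It follows that $L_nv=0$ for $n>0$. By Lemma \ref{lem:vir}(ii), $v$ lies in a single $B_\mu$, so $g_\pi v=\pm v$. But $g_\pi$ exchanges $\omega$ and $\nu-\omega$. Applying it to $L'_0v=0$ therefore gives $L_0^\omega v=0$. Thus $L_0v=0$ and $v\in\C\Omega\subseteq W_t$, a contradiction.
\end{proof}

We can now assemble the classification.

\begin{theo}[Carpi--Gaudio--Hillier \cite{CGH}]\label{theo:main}
Let $N$ be a positive integer. The following is a complete list of the nontrivial unitary subalgebras of $V_{L_{2N}}$.
\begin{itemize}
\item[(i)] For $N=k^2$, so that $V_{L_{2N}}=V_{L_2}^{\Z_k}$: the subalgebras $V_{L_2}^H$, where $H$ is a closed subgroup with $\Z_k\subseteq H\subseteq\SO$. The choice $H=\SO$ gives $L(1,0)$.
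\item[(ii)] For $N>2$ not a square: $L(1,0)$, and the subalgebras $V_{L_{2N}}^H$, where $H$ is a closed subgroup of $D_\infty$.
\item[(iii)] For $N=2$: $L(1,0)$, the subalgebras $V_{L_4}^H$, where $H$ is a closed subgroup of $D_\infty$, and the subalgebras $W_t$ with $t\in\T$.
\end{itemize}
\end{theo}

\begin{proof}
We have seen that everything in the list is a nontrivial unitary subalgebra. Conversely, let $W$ be one. If $\nu\notin W$, then $N=2$ and $W=W_t$ for some $t$, by Proposition \ref{prop:weighttwo} and Theorem \ref{theo:two}. So let $\nu\in W$. If $N=k^2$, apply Corollary \ref{cor:su2}; the pointwise stabilizer of $W$ contains $\Z_k$. If $N$ is not a square and $W\neq L(1,0)$, then $W$ contains $M(1)^+=V_{L_{2N}}^{D_\infty}$ by Theorem \ref{theo:even}, and Theorem \ref{theo:galois} applies with $G=D_\infty$.
\end{proof}

\section{The classification in the conformal net setting}\label{sec:nets}

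We refer to \cite[Section 3]{CKLW} for conformal nets on $S^1$. A \emph{conformal subnet} of a net $\A$ is an isotonous, M\"obius covariant family of von Neumann subalgebras $\mathcal B(I)\subseteq\A(I)$. It is \emph{trivial} if it consists of the scalars. For a strongly local simple unitary VOA $V$, the smeared vertex operators generate a conformal net $\A_V$. We use the following results of \cite{CKLW}.
\begin{itemize}
\item[(a)] Every unitary subalgebra $W\subseteq V$ is strongly local, and $W\mapsto\A_W$ is a bijection from the unitary subalgebras of $V$ onto the conformal subnets of $\A_V$ \cite[Theorems 7.1, 7.5]{CKLW}.
\item[(b)] The unitary automorphisms of $V$ extend to automorphisms of $\A_V$, and $\A_{V^H}=\A_V^H$ for every closed group $H$ of unitary automorphisms \cite[Theorem 6.9, Proposition 7.6]{CKLW}.
\item[(c)] The VOA $V_{L_{2N}}$ is strongly local, and its net is the extension $\A_{\Uone_{2N}}$ of the $\Uone$-current net constructed in \cite{BMT}, see \cite[Example 8.8]{CKLW}.
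\end{itemize}
Write $\A_{\mathfrak{Vir},1}=\A_{L(1,0)}$ and $\A_t=\A_{W_t}$. These are Virasoro nets with $c=1$ and $c=\frac12$ respectively.

\begin{theo}[Carpi--Gaudio--Hillier \cite{CGH}]
The following is a complete list of the nontrivial conformal subnets of $\A_{\Uone_{2N}}$.
\begin{itemize}
\item[(i)] For $N=k^2$, so that $\A_{\Uone_{2N}}=\A_{\Uone_2}^{\Z_k}$: the subnets $\A_{\Uone_2}^H$, where $H$ is a closed subgroup with $\Z_k\subseteq H\subseteq\SO$. The choice $H=\SO$ gives $\A_{\mathfrak{Vir},1}$.
\item[(ii)] For $N>2$ not a square: $\A_{\mathfrak{Vir},1}$, and the subnets $\A_{\Uone_{2N}}^H$, where $H$ is a closed subgroup of $D_\infty$.
\item[(iii)] For $N=2$: $\A_{\mathfrak{Vir},1}$, the subnets $\A_{\Uone_4}^H$, where $H$ is a closed subgroup of $D_\infty$, and the subnets $\A_t$ with $t\in\T$.
\end{itemize}
\end{theo}

\begin{proof}
By (a) and (c), the nontrivial conformal subnets are the nets $\A_W$ with $W$ in the list of Theorem \ref{theo:main}. By (b), the fixed point subalgebras in that list give the corresponding fixed point subnets.
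\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} D.~Buchholz, G.~Mack and I.~Todorov, The current algebra on the circle as a germ of local field theories, \emph{Nucl. Phys. B Proc. Suppl.} \textbf{5B} (1988), 20--56.

\bibitem{Carpi} S.~Carpi, Classification of subsystems for the Haag--Kastler nets generated by $c=1$ chiral current algebras, \emph{Lett. Math. Phys.} \textbf{47} (1999), 353--364.

\bibitem{CGG} S.~Carpi, T.~Gaudio and L.~Giorgetti, Algebra objects in direct limit completions of compact Lie group duals and the classification of $c=1$ vertex operator algebras, arXiv:2609.00347.

\bibitem{CGH} S.~Carpi, T.~Gaudio and R.~Hillier, Classification of unitary vertex subalgebras and conformal subnets for rank-one lattice chiral CFT models, \emph{J. Math. Phys.} \textbf{60} (2019), 093505; arXiv:1810.10459.

\bibitem{CKLW} S.~Carpi, Y.~Kawahigashi, R.~Longo and M.~Weiner, From vertex operator algebras to conformal nets and back, \emph{Mem. Amer. Math. Soc.} \textbf{254} (2018), no.~1213.

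\bibitem{DG} C.~Dong and R.~L.~Griess, Rank one lattice type vertex operator algebras and their automorphism groups, \emph{J. Algebra} \textbf{208} (1998), 262--275.

\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, Compact automorphism groups of vertex operator algebras, \emph{Int. Math. Res. Not.} (1996), 913--921.

\bibitem{DL14} C.~Dong and X.~Lin, Unitary vertex operator algebras, \emph{J. Algebra} \textbf{397} (2014), 252--277.

\bibitem{DL15} C.~Dong and X.~Lin, The extensions of $L_{sl_2}(k,0)$ and preunitary vertex operator algebras with central charges $c<1$, \emph{Comm. Math. Phys.} \textbf{340} (2015), 613--637.

\bibitem{DM} C.~Dong and G.~Mason, Quantum Galois theory for compact Lie groups, \emph{J. Algebra} \textbf{214} (1999), 92--102.

\bibitem{DMZ} C.~Dong, G.~Mason and Y.~Zhu, Discrete series of the Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} \textbf{56}, Part 2 (1994), 295--316.

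\bibitem{FZ} I.~B.~Frenkel and Y.~Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.

\bibitem{GR} T.~Gannon and B.~C.~Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras, arXiv:2609.00122.

\bibitem{HMT} A.~Hanaki, M.~Miyamoto and D.~Tambara, Quantum Galois theory for finite groups, \emph{Duke Math. J.} \textbf{97} (1999), 541--544.

\bibitem{Kac} V.~G.~Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{KR} V.~G.~Kac and A.~K.~Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem{LL} J.~Lepowsky and H.~Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem{Rehren} K.-H.~Rehren, A new view of the Virasoro algebra, \emph{Lett. Math. Phys.} \textbf{30} (1994), 125--130.

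\end{thebibliography}

\end{document}
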